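\documentclass[12pt]{article}
\usepackage{mathpazo,amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\rmd}{\,{\rm d}}
\DeclareMathOperator{\cav}{cav}

\begin{document}
\title{\textbf{Markovian Persuasion with Arbitrary Payoffs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how a sender should disclose a Markovian state over time to a myopic receiver. For two states, Ashkenazi-Golan, Hern\'andez, Neeman, and Solan solved the continuous-time problem when the sender's indirect payoff is an increasing step function with a concave envelope. We solve it for every bounded upper semicontinuous payoff. One ordinary differential equation gives the value and an optimal strategy. With periods of length $\Delta$, this strategy loses $O(\Delta)$, uniformly over payoffs with values in $[0,1]$, and this order is sharp. The strategy extends to any finite number of states. The uniform error of the continuous-time approximation is then $O(\Delta)$ if the transition graph is transitive, and otherwise lies between two powers of $1/\log(1/\Delta)$.
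\end{abstract}

\section{Introduction}

When should a sender who watches a changing state speak, and what should she say? We consider a sender (she) who observes a Markov chain and commits to a message strategy, and a receiver (he) who responds myopically to his current belief. A message determines his action today, and also limits the beliefs that she can induce tomorrow.

\citet{AHNS}, henceforth AHNS, answered this question for two states. They assume that the sender's payoff, as a function of the belief, is piecewise constant, is increasing, and has a concave envelope. They describe an optimal strategy in continuous time, made of silence and binary splits, and show that it is approximately optimal when periods are short.

We remove all three assumptions. The receiver may have infinitely many actions, and the sender's utility may depend on both the action and the state. The value solves a single scalar differential equation, which also identifies a closed set of beliefs. The sender is silent on this set, and splits every other belief between the nearest points of the set on its two sides. In discrete time, the loss from this strategy is at most proportional to the length of a period. The constant does not depend on the number or location of the discontinuities of the payoff.

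We also show that the silence set shrinks as the sender becomes less patient. AHNS conjectured that outside information would preserve the form of the optimal strategy and raise its cutoffs. When the state is announced at Poisson times, the form is indeed preserved, but the cutoffs strictly fall.

Finally, we allow any finite number of states. The value is no longer explicit, but it still defines a stationary strategy that is approximately optimal for all short periods. The accuracy of the continuous-time model depends on the transition graph. If every state that can be reached in two jumps can be reached in one, the error is at most linear in the period length. For every other chain, such as a quality that must pass through ``medium'' to go from ``low'' to ``high,'' the worst-case error vanishes only logarithmically.

\subsection*{Related Literature}

The model is a dynamic version of \citet{KG}, and the use of splits goes back to \citet{AM}. \citet{Ely} and \citet{RSV} solved it for two states and two actions. \citet{LS} and \citet{Sh} allow general payoffs, but study increasing patience with a fixed transition matrix, which is a different limit.

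The closest methods come from zero-sum Markov games, where the indirect payoff is Lipschitz. \citet{CRRV} express the limit value as a maximum over belief processes. They also introduce the non-revealing set, which is our silence set, and compute the two-state value at the invariant belief. \citet[Theorem~2.12]{Gen} characterizes the value by directional derivatives at extreme points. Lemma~\ref{lem:char} extends his characterization, for one informed player, to discontinuous payoffs. \citet{ARS} give a finite algorithm for two-state games. The quotient in our Eq.~\eqref{eq:ode} is theirs, and they use it to pass from one phase of the algorithm to the next. We show that it defines a single equation, which remains valid when the payoff is discontinuous and there are infinitely many phases. The observation that random revelations act like additional discounting is due to \citet{LSrev}.

Section~2 states the results, and Section~3 gives the main arguments. Section~4 applies them to the payoffs of AHNS. Technical proofs and the lower bounds are in the Appendix.

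\section{Model and Main Results}

There are $K\ge2$ states. Beliefs are row vectors in the simplex $X\subset\mathbb R^K$.

\medskip
\noindent\textbf{Markov Transitions.}

The state follows a Markov chain with generator $R$. We call $R$ \emph{transitive} if, for distinct $i,j,k$, the inequality $R_{ij}R_{jk}>0$ implies $R_{ik}>0$. This holds when $K=2$, and when all transition rates are positive.

With periods of length $\Delta$, the transition matrix is $P=e^{\Delta R}$. When $R$ is transitive we also allow the convention of AHNS, namely $P_{ij}=1-e^{-\Delta R_{ij}}$ for $i\ne j$.

\medskip
\noindent\textbf{Posterior Beliefs.}

A \emph{split} of $p$ is a probability measure on $X$ with mean $p$. The sender can implement any split by her messages. We therefore identify a discrete-time strategy from the prior $p$ with a sequence of posteriors $(p^n)_{n\ge0}$ such that $\E[p^0]=p$ and $\E[p^{n+1}\mid p^0,\dots,p^n]=p^nP$.

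Let $f$ be continuous and concave on $X$. A split of $p$ is \emph{lossless} for $f$ if the expectation of $f$ under it is $f(p)$. The belief $p$ is \emph{extreme} for $f$ if its only lossless split is the trivial one. By Carath\'eodory's theorem, applied to a face of the hypograph, every belief has a lossless split into at most $K$ extreme beliefs.

\medskip
\noindent\textbf{Stage Payoffs.}

The sender's indirect payoff is a bounded upper semicontinuous function $u:X\to\mathbb R$. We assume nothing else about it. This covers every compact action set with continuous utilities, when ties are broken in the sender's favor. With finitely many actions, $u$ is piecewise affine.

\medskip
\noindent\textbf{Game Objective.}

The discount rate is $r>0$, and $\delta=e^{-r\Delta}$. We number periods from $0$, so that the weights sum to one. In the discrete-time game $G_\Delta(u)$, the payoff and the value are
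\[
w_\Delta(p,\sigma)=(1-\delta)\sum_{n\ge0}\delta^n\,\E[u(p^n)],
\qquad v_\Delta(p)=\sup_\sigma w_\Delta(p,\sigma).
\]
Strategies can be mixed, so $v_\Delta$ is concave.

\medskip
\noindent\textbf{Continuous-Time Game.}

A strategy from $p$ in $G_{cont}(u)$ is a c\`adl\`ag $X$-valued process that satisfies, in its own filtration,
\begin{equation}\label{eq:drift}
\E[p^0]=p,\qquad \E[p^{t+s}\mid\mathcal F_t]=p^te^{sR}.
\end{equation}
Its payoff is $\E\int_0^\infty re^{-rt}u(p^t)\rmd t$, and the value $v(p)$ is the supremum of these payoffs. For concave $f$, the derivative in the direction of the drift is
\[
Af(p)=\lim_{h\downarrow0}\frac{f(p+hpR)-f(p)}h .
\]
We will see that $v$ is continuous and concave. The \emph{silence set} is
\[
S=\{p\in X: Av(p)=r(v(p)-u(p))\}.
\]
A \emph{canonical strategy} assigns to each belief a finitely supported split that is lossless for $v$ and concentrated on $S$. It does not depend on $\Delta$. In $G_\Delta(u)$, it is applied in every period to the belief held before the message.

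\medskip
\noindent\textbf{Our Contribution.}

When $K=2$, we identify a belief with the probability $p\in[0,1]$ of state $1$. Let $\lambda_0$ and $\lambda_1$ be the rates of leaving states $0$ and $1$. Suppose that $\lambda=\lambda_0+\lambda_1>0$, and put $p^*=\lambda_0/\lambda$ and $\mu=r/\lambda$. We write $\cav u$ for the least concave majorant of $u$.

\begin{theorem}\label{thm:two}
Let $K=2$, and let $u$ be bounded and upper semicontinuous.
\begin{enumerate}[(a)]
\item The value $v$ is the unique absolutely continuous function with $v(p^*)=(\cav u)(p^*)$ that satisfies, almost everywhere,
\begin{equation}\label{eq:ode}
v'(p)=
\begin{cases}
\displaystyle\max_{y\in[p,1]}\frac{\mu\,(u(y)-v(p))}{y-p^*+\mu(y-p)},&p>p^*,\\[3ex]
\displaystyle\min_{y\in[0,p]}\frac{\mu\,(u(y)-v(p))}{y-p^*+\mu(y-p)},&p<p^*.
\end{cases}
\end{equation}
A belief $p\ne p^*$ is in $S$ if and only if $y=p$ attains the extremum. The belief $p^*$ is in $S$ if and only if $u(p^*)=(\cav u)(p^*)$.
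\item The set $S$ is closed and contains $0$ and $1$. The following Markovian strategy $\sigma^*$ is optimal in $G_{cont}(u)$:
\begin{itemize}
\item at $p\in S$, reveal nothing;
\item at $p\notin S$, split the belief between the nearest points of $S$ below and above $p$.
\end{itemize}
\item Suppose that $u$ is affine on an open interval $J$ with $p^*\notin J$. If $p\in S\cap J$, then every point of $J$ between $p$ and $p^*$ is in $S$. Thus $J$ contains at most one cutoff between silence and splitting.
\item The set $S$ weakly shrinks when $r$ increases.
\item There are $C,\Delta_0>0$, depending only on $\lambda_0,\lambda_1,r$, such that for all $\Delta<\Delta_0$ and all $p$,
\[
|v_\Delta(p)-v(p)|+\bigl(v_\Delta(p)-w_\Delta(p,\sigma^*)\bigr)\le C\Delta\,(\sup u-\inf u).
\]
The order is sharp: there is a $u$ with three values for which $\sup_p\bigl(v_\Delta(p)-w_\Delta(p,\sigma^*)\bigr)\ge1-e^{-r\Delta}$ for all small $\Delta$.
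\end{enumerate}
\end{theorem}

Eq.~\eqref{eq:ode} has a simple reading. For $p^*<p<y$, the sender can hold the belief at $y$ until it jumps to $p$. The quotient is the slope of her payoff on $[p,y]$ when she does so, and the limiting case $y=p$ is silence. Working outward from $p^*$, she always chooses the largest slope.

For general $K$, define the \emph{uniform error}
\[
\mathcal E(\Delta)=\sup\,\max\bigl\{|v_\Delta(p)-v(p)|,\ |w_\Delta(p,\sigma)-v(p)|\bigr\}.
\]
The supremum is over all upper semicontinuous $u:X\to[0,1]$, all priors $p$, and all strategies $\sigma$ that are canonical for $u$. For such $u$, every canonical strategy is $2\mathcal E(\Delta)$-optimal in $G_\Delta(u)$.

\begin{theorem}\label{thm:many}
Let $K$ and $R$ be arbitrary.
\begin{enumerate}[(a)]
\item For every bounded upper semicontinuous $u$, there is a canonical strategy that uses at most $K$ messages. From every prior, $G_{cont}(u)$ has an optimal strategy that is a time-homogeneous Markov process. Under every optimal strategy, $p^t\in S$ almost surely for almost every $t$.
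\item If $R$ is transitive, then $\mathcal E(\Delta)\le C\Delta$ for all small $\Delta$.
\item If $R$ is not transitive, then for all small $\Delta$,
\[
\frac{c}{(\log(1/\Delta))^{2}}\le\mathcal E(\Delta)\le\frac{C}{(\log(1/\Delta))^{1/K}}.
\]
The lower bound holds already for $v_\Delta-v$, in games with finitely many actions.
\end{enumerate}
The constants $c,C>0$ depend only on $R$ and $r$.
\end{theorem}

\medskip
\noindent\textbf{Comparison with Existing Literature.}

Theorem~1 of AHNS describes $\sigma^*$ for increasing step functions with a concave envelope. It proves approximate optimality for each such function, without a rate. Their Section~4 outlines, without proof, the pattern in Theorem~\ref{thm:two}(c) for general step functions. For more than two states, \citet{CRRV} obtain approximately optimal strategies, for Lipschitz $u$, by sampling an optimal belief process. Their verification theorem for processes that live in the non-revealing set requires $v$ to be $C^2$. Theorem~\ref{thm:many} needs neither regularity assumption.

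\subsection{Sketch of the Proof}

We work with $u$ directly, without smoothing it. Holding the belief fixed for an exponential time shows that $Av\le r(v-u)$, and equality holds at extreme beliefs. With two states, these two facts yield Eq.~\eqref{eq:ode}.

For the discrete-time estimates, we extend $v$ homogeneously to nonnegative vectors. When $u\ge0$ the extension is monotone, so entrywise inequalities between matrices can take the place of a Lipschitz bound. For a transitive chain, the second-order part of $e^{\Delta R}$ is dominated by the first-order part, and this gives the linear rate. For other chains we compare the two parts at a longer time scale, found by the pigeonhole principle.

\section{Analysis}

A positive affine transformation of $u$ changes neither $S$ nor the canonical strategies. In Sections~\ref{sec:value} and~\ref{sec:disc} we therefore assume that $0\le u\le1$. Throughout, $c$, $C$, and the threshold for ``small $\Delta$'' depend only on $R$ and $r$, and may change from line to line. Inequalities between matrices are entrywise.

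\subsection{The Value Function in Continuous Time}\label{sec:value}

\begin{lemma}\label{lem:basic}
An optimal strategy exists from every prior. The function $v$ is continuous and concave, and $Av\le r(v-u)$.
\end{lemma}

The proof is in Section~\ref{app:basic}. Fix $\Lambda>\max_i|R_{ii}|$, and put
\[
Q=R+\Lambda I\ge0,\qquad \beta=\Lambda+r,\qquad H=e^{\Lambda\Delta}P .
\]
Thus $H=e^{\Delta Q}$ when $P=e^{\Delta R}$. Extend $v$ to $\mathbb R^K_+$ by $v(sp)=sv(p)$. The extension is concave, homogeneous, and nonnegative. Hence it is superadditive and nondecreasing. The sender can stay silent until time $t$, so $v(p)\ge e^{-rt}v(pe^{tR})$, that is,
\begin{equation}\label{eq:silent}
v(pe^{tQ})\le e^{\beta t}v(p).
\end{equation}

Given a probability measure $\nu$ on $X$, define, for matrices $M\ge0$ and for $s\ge0$,
\[
F(M)=\int v(qM)\rmd\nu(q),\qquad \phi(s)=F(I+sQ).
\]
The function $F$ is also concave, homogeneous, superadditive, and nondecreasing, and $F(Me^{tQ})\le e^{\beta t}F(M)$. Write $\phi'$ for the right derivative of the concave function $\phi$. Let
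\[
\gamma=r(v-u)-Av,
\]
which is nonnegative and vanishes exactly on $S$. By homogeneity and monotone convergence,
\begin{equation}\label{eq:phi0}
\phi'(0)=\int(Av+\Lambda v)\rmd\nu=\beta F(I)-r\int u\rmd\nu-\int\gamma\rmd\nu .
\end{equation}
In particular, $0\le\phi'\le\beta$.

Set $\ep=\Delta$ if $R$ is transitive, and $\ep=(\log(1/\Delta))^{-1/K}$ otherwise. The next lemma compares the drift with its linearization.

\begin{lemma}\label{lem:scale}
For all small $\Delta$ and every $\nu$, there is an integer $n\ge1$ such that $t=n\Delta$ satisfies
\[
t\le\ep\qquad\text{and}\qquad F(H^n)\le\phi(t)+C\ep t .
\]
If $R$ is transitive, one can take $n=1$.
\end{lemma}

\begin{proof}
The diagonal of $Q$ is positive. Hence $(Q^k)_{ij}>0$ exactly when $j$ can be reached from $i$ in at most $k$ jumps.

Suppose that $R$ is transitive. Under either convention for $P$, the matrix $H-I-\Delta Q$ is $O(\Delta^2)$ and vanishes wherever $Q$ does. Therefore
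\begin{equation}\label{eq:trans}
Q^2\le CQ,\qquad(\Delta-C\Delta^2)Q\le H-I\le(\Delta+C\Delta^2)Q .
\end{equation}
It follows that $F(H)\le\phi(\Delta+C\Delta^2)\le\phi(\Delta)+C\Delta^2$.

Suppose now that $R$ is not transitive, and let $d=K-1\ge2$. The matrices $Q^d$ and $Q^{d+1}$ have the same support, so $Q^{d+1}\le CQ^d$. Consequently, for $0\le t\le1$,
\begin{equation}\label{eq:tail}
\frac1{d!}\sum_{k=2}^dt^kQ^k\le e^{tQ}-I-tQ\le\sum_{k\ge2}\frac{t^kQ^k}{(k-1)!}\le C\sum_{k=2}^dt^kQ^k .
\end{equation}
Also $tQ(e^{\ep tQ}-I)\ge\frac{\ep^{d-1}}{d!}\sum_{k=2}^dt^kQ^k$. Hence there is a positive integer $L\le C\ep^{1-d}$ such that $e^{tQ}-I-tQ\le LtQ(e^{\ep tQ}-I)$ for all $t\le1$. This implies
\[
e^{tQ}+\bigl(I+(2L-1)tQ\bigr)\le2(I+LtQ)e^{\ep tQ}.
\]
Apply $F$. When $Lt\le1$ we obtain
\[
F(e^{tQ})+\phi((2L-1)t)\le2e^{\beta\ep t}\phi(Lt)\le2\phi(Lt)+C\ep t .
\]
By the concavity of $\phi$,
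\begin{equation}\label{eq:bracket}
F(e^{tQ})-\phi(t)\le Lt\,\bigl[\phi'(t)-\phi'(2Lt)\bigr]+C\ep t .
\end{equation}

Let $N=\lceil L/\ep\rceil$, and consider $t_j=(2L)^j\Delta$ for $0\le j\le N$. We have
\[
N\log(2L)\le C\ep^{-d}\log(1/\ep)=o(\log(1/\Delta)),
\]
so $t_N\le\sqrt\Delta\le\ep$ for small $\Delta$. The brackets in Eq.~\eqref{eq:bracket} at $t_0,\dots,t_{N-1}$ telescope to at most $\beta$. One of them is therefore at most $\beta/N\le\beta\ep/L$, and the corresponding $t_j$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:char}
The value $v$ is the unique continuous concave function $f$ such that $Af\le r(f-u)$ everywhere, with equality at every belief that is extreme for $f$.
\end{lemma}

\begin{proof}
Let $p$ be extreme for $v$, and take an optimal strategy from $p$. Conditioning on $p^0$ gives $v(p)\le\E[v(p^0)]$, so $p^0=p$ almost surely. Right continuity, upper semicontinuity, and Fatou's lemma give $\limsup_{s\downarrow0}\E[u(p^s)]\le u(p)$. Conditioning at time $t$ and using Jensen's inequality, we get
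\[
v(p)\le rt\,u(p)+o(t)+e^{-\beta t}v(pe^{tQ}).
\]
Apply Lemma~\ref{lem:scale} to the point mass at $p$, with $P=e^{\Delta R}$ and $\Delta\to0$. Along some sequence $t\to0$,
\[
v(pe^{tQ})\le\phi(t)+o(t)\le v(p)+t\bigl(Av(p)+\Lambda v(p)\bigr)+o(t).
\]
Together these give $Av(p)\ge r(v(p)-u(p))$. By Lemma~\ref{lem:basic}, $v$ has the stated properties.

Let $f_1$ and $f_2$ both have these properties. Split a maximizer of $f_1-f_2$, losslessly for $f_1$, into beliefs that are extreme for $f_1$. Since $f_2$ is concave, each of them is also a maximizer. At such a belief,
\[
r(f_1-u)=Af_1\le Af_2\le r(f_2-u).
\]
Thus $f_1\le f_2$ everywhere, and equality follows by symmetry.
\end{proof}

In particular, $S$ contains all beliefs that are extreme for $v$. Canonical strategies with at most $K$ messages therefore exist.

\subsection{From Continuous Time to Discrete Time}\label{sec:disc}

The next lemma gives the upper bounds in Theorem~\ref{thm:many}.

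\begin{lemma}\label{lem:disc}
For small $\Delta$, every strategy satisfies $w_\Delta(p,\sigma)\le v(p)+C\ep$, and every canonical strategy satisfies $w_\Delta(p,\sigma)\ge v(p)-C\ep$.
\end{lemma}

\begin{proof}
Take $\nu=(1-\delta)\sum_n\delta^n\,\mathrm{Law}(p^n)$, and put $g=\beta F(I)-rv(p)$. By Eq.~\eqref{eq:phi0},
\begin{equation}\label{eq:gap}
r\Bigl(v(p)-\int u\rmd\nu\Bigr)=\int\gamma\rmd\nu+\phi'(0)-g ,
\end{equation}
where $\int u\rmd\nu=w_\Delta(p,\sigma)$. For $M\ge0$, Jensen's inequality gives $\E[v(p^0M)]\le v(pM)$ and $\E[v(p^{n+1}M)]\le\E[v(p^nPM)]$. Summing,
\begin{equation}\label{eq:jensen}
F(M)\le(1-\delta)v(pM)+e^{-\beta\Delta}F(HM).
\end{equation}

\medskip
\noindent\textbf{Step 1:} Arbitrary strategies.

Let $t=n\Delta$ be given by Lemma~\ref{lem:scale}. Apply Eq.~\eqref{eq:jensen} to $M=I,H,\dots,H^{n-1}$. If $n>1$, then $H=e^{\Delta Q}$, and Eq.~\eqref{eq:silent} bounds the terms $v(pH^j)$. Since $n(1-\delta)\le rt$, we obtain
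\begin{equation}\label{eq:iter}
F(I)\le rt\,v(p)+e^{-\beta t}F(H^n).
\end{equation}
Hence $F(H^n)\ge F(I)+tg-Ct^2$. By Lemma~\ref{lem:scale} and concavity,
\begin{equation}\label{eq:slope}
\phi'(0)\ge\frac{\phi(\Delta)-\phi(0)}\Delta\ge\frac{\phi(t)-\phi(0)}t\ge g-C\ep .
\end{equation}
As $\gamma\ge0$, Eq.~\eqref{eq:gap} proves the first claim.

\medskip
\noindent\textbf{Step 2:} Canonical strategies.

Now $\int\gamma\rmd\nu=0$, so we must show that $\phi'(0)\le g+C\ep$. All splits are lossless, so Eq.~\eqref{eq:jensen} is an equality at $M=I$. In particular,
\begin{equation}\label{eq:FH}
F(H)\le F(I)+\Delta g+C\Delta^2 .
\end{equation}

Consider the cone of nonnegative matrices that vanish wherever $H$ does. It contains $I$, $Q$, and $HQ$, and $H$ is in its relative interior. Since $F$ is concave and homogeneous, there is a linear functional $\xi$ with $\xi\ge F\ge0$ on this cone and $\xi(H)=F(H)$.

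Subtract the equality at $M=I$ from Eq.~\eqref{eq:jensen} at $M=I+sQ$, divide by $s$, and let $s\downarrow0$. This gives
\[
\phi'(0)\le(1-\delta)\beta+\xi(HQ).
\]
It remains to show that $\xi(HQ)\le g+C\ep$. By Eq.~\eqref{eq:FH},
\[
\xi(H-I)\le F(H)-F(I)\le\Delta g+C\Delta^2 .
\]
If $R$ is transitive, Eq.~\eqref{eq:trans} gives $\Delta HQ\le(1+C\Delta)(H-I)$, and the bound follows.

Otherwise let $Z=H-I-\Delta Q$. By Eq.~\eqref{eq:tail}, $\Delta HQ\le H-I+CZ$. By Eqs.~\eqref{eq:slope} and~\eqref{eq:FH},
\[
\xi(Z)\le F(H)-\phi(\Delta)\le C\ep\Delta ,
\]
and the bound follows again.
\end{proof}

Step~1 also applies in continuous time. Take $\nu=\int_0^\infty re^{-rs}\,\mathrm{Law}(p^s)\rmd s$ and $H=e^{\Delta Q}$. Cutting the integral at $s=t$, and using Jensen's inequality and Eq.~\eqref{eq:silent}, gives Eq.~\eqref{eq:iter}. Letting $\Delta\to0$ in Eq.~\eqref{eq:slope}, we get $\phi'(0)\ge g$. For an optimal strategy, Eq.~\eqref{eq:gap} then forces $\nu(S)=1$.

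The remaining parts of Theorem~\ref{thm:many} are the Markov property and the lower bound. They are proved in Sections~\ref{app:markov} and~\ref{app:log}.

\subsection{The Optimal Strategy with Two States}\label{sec:two}

We now prove Theorem~\ref{thm:two}. Write all functions in the coordinate $x=p-p^*$, and let $\bar x=1-p^*$. By symmetry it suffices to treat $x\ge0$. For $x>0$, derivatives are left derivatives. Put
\[
\theta=\frac\mu{1+\mu},\qquad k(x)=\frac{v'(x)}\theta .
\]
Since $Av(x)=-\lambda xv'(x)$, Lemma~\ref{lem:basic} reads
\begin{equation}\label{eq:hj}
u(x)\le v(x)+(1-\theta)\,x\,k(x),\qquad\text{with equality exactly on }S .
\end{equation}
At $x=0$ the last term is zero.

By Lemma~\ref{lem:char}, $S$ contains every extreme belief, including both endpoints. Near a belief that is not extreme, $v$ is affine, so the right side of Eq.~\eqref{eq:hj} is continuous. If such a belief is a limit of points of $S$, upper semicontinuity puts it in $S$. Thus $S$ is closed. We call the components of its complement \emph{gaps}. The function $v$ is affine on each gap, so $\sigma^*$ is canonical.

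\bigskip
\noindent\textbf{Proof of (a):}

From the prior $0$ we have $\E[x^t]=0$ for all $t$, so $v(0)\le(\cav u)(0)$. Conversely, fix a split of $0$. Draw the belief from it at time $0$, and draw it again, independently, at Poisson rate $\lambda$. This process satisfies Eq.~\eqref{eq:drift} and has the same law at all times. Maximizing over splits gives $v(0)=(\cav u)(0)$. Eq.~\eqref{eq:hj} now gives the criterion for $0\in S$.

For $x>0$, consider the line
\[
\ell_x(y)=v(x)+k(x)(y-\theta x).
\]
For $y\ge x$, Eq.~\eqref{eq:hj} and concavity give
\[
u(y)\le v(y)+(1-\theta)yk(y)\le v(x)+\theta k(x)(y-x)+(1-\theta)yk(x)=\ell_x(y).
\]
Both inequalities are equalities at $y=\min(S\cap[x,\bar x])$. Hence
\begin{equation}\label{eq:support}
\ell_x\ge u\text{ on }[x,\bar x],\text{ with equality at some point}.
\end{equation}
Solving for $v'(x)$ shows that Eq.~\eqref{eq:support} is equivalent to Eq.~\eqref{eq:ode} at $x$. Equality holds at $y=x$ exactly when $x\in S$.

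A continuous concave function on a compact interval is absolutely continuous. For $x>0$, the right side of Eq.~\eqref{eq:ode} is decreasing in $v(x)$. The squared difference of two solutions is therefore nonincreasing, which proves uniqueness. The same argument applies on any subinterval, given the value at its left end.

\bigskip
\noindent\textbf{Proof of (b):}

There may be infinitely many gaps, so we construct the belief process of $\sigma^*$ explicitly. Let $a\le0\le b$ be the points of $S$ nearest to $0$ on each side. The initial split is lossless, so we may start at $x\in S$ with $x\ge b$. Define a random measure on $S\cap(b,x]$ by
\[
\tau({\rm d}z)=\mathbf 1_S(z)\frac{{\rm d}z}{\lambda z}
+\sum_{\text{gaps }(y',y)\subset[b,x]}\frac{y-y'}{\lambda y}\,\zeta_y\,\mathrm{Dirac}_y({\rm d}z),
\]
where the $\zeta_y$ are independent exponential variables with mean one. Until time $T=\tau((b,x])$, which may be infinite, set
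\[
x^t=\min\{z\in S\cap[b,x]:\tau((z,x])\le t\}.
\]
The belief thus slides through $S$. At the upper end $y$ of a gap $(y',y)$, it waits and then jumps to $y'$ at rate $\lambda y/(y-y')$. After time $T$, it stays at $0$ if $a=b=0$. Otherwise it jumps from $b$ to $a$ at rate $\lambda b/(b-a)$, and back at rate $\lambda|a|/(b-a)$. The process is c\`adl\`ag and stays in $S$. It is Markov because the waiting times are independent and memoryless.

Let $f$ be either the identity or $v$. The occupation measure of the path before time $T$ is $\tau$, and $f$ is affine on gaps. Therefore
\[
-\E\int_0^TAf(x^t)\rmd t=\E\int\lambda zf'(z)\,\tau({\rm d}z)=\int_b^xf'(z)\rmd z=f(x)-f(b),
\]
and the integrals converge absolutely. This holds for every starting point. By the Markov property, $f(x^t)-\int_0^tAf(x^s)\rmd s$ is a martingale up to time $T$. It remains a martingale afterwards, because $f$ is affine on $[a,b]$.

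Taking $f$ to be the identity gives Eq.~\eqref{eq:drift}. Taking $f=v$, and using $rv-Av=ru$ on $S$, gives $v(x)=\E\int_0^\infty re^{-rt}u(x^t)\rmd t$.

\bigskip
\noindent\textbf{Proof of (c):}

Let $s(x)=\sup_{y>x}\frac{u(y)-u(x)}{y-x}$, with $s(\bar x)=-\infty$. We first show that, for $x>0$,
\begin{equation}\label{eq:test}
x\in S\iff(1+\mu)\frac{u(x)-v(x)}x\ge s(x)\iff k(x)\ge s(x).
\end{equation}
By Eq.~\eqref{eq:hj}, $(1+\mu)(u(x)-v(x))/x\le k(x)$, with equality on $S$. If $x\in S$, then $\ell_x(x)=u(x)$, so Eq.~\eqref{eq:support} gives $k(x)\ge s(x)$. This proves both forward implications. Conversely, suppose that $k(x)\ge s(x)$, and let $y$ be a point of equality in Eq.~\eqref{eq:support}. Then $\ell_x(x)=u(y)-k(x)(y-x)\le u(x)$, so $x\in S$.

Subtracting $\alpha+\alpha'x$ from $u$ subtracts $\alpha+\theta\alpha'x$ from $v$, and leaves $S$ unchanged. We may therefore assume that $u=0$ on $J$. Then $s$ is nonnegative and nondecreasing on $J$. By Eq.~\eqref{eq:hj}, $x^\mu v(x)$ is nondecreasing on $J$.

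Let $x\in S\cap J$. By Eq.~\eqref{eq:test}, $v(x)\le0$. For $x'<x$ in $J$ we get $-v(x')\ge(x/x')^\mu(-v(x))$, and so
\[
-(1+\mu)\frac{v(x')}{x'}\ge-(1+\mu)\frac{v(x)}x\ge s(x)\ge s(x').
\]
Hence $x'\in S$.

\bigskip
\noindent\textbf{Proof of (d):}

Neither $s$ nor the criterion for $0\in S$ depends on $r$. By Eq.~\eqref{eq:test}, it suffices to show that $k(x)$ is nonincreasing in $r$. For $\kappa\in\mathbb R$ let
\[
\psi(\kappa)=\max_{0\le x\le\bar x}\bigl(v(x)-\theta\kappa x\bigr),
\]
and let $Y(\kappa)$ be the largest maximizer. The function $\psi$ is Lipschitz, $\psi'=-\theta Y$ almost everywhere, and $\psi(\kappa)\to(\cav u)(0)$ as $\kappa\to\infty$. For $x>0$, we have $k(x)\ge\kappa$ if and only if $x\le Y(\kappa)$.

If $y>Y(\kappa)$, then Eq.~\eqref{eq:hj} gives $u(y)<\psi(\kappa)+\kappa y$. If $y=Y(\kappa)>0$, then $y$ is extreme, so Eq.~\eqref{eq:hj} is an equality and $u(y)\ge\psi(\kappa)+\kappa y$. Thus
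\begin{equation}\label{eq:Y}
Y(\kappa)=\max\bigl(\{0\}\cup\{y>0:u(y)\ge\psi(\kappa)+\kappa y\}\bigr).
\end{equation}

Now take $r_1<r_2$, so that $\theta_1<\theta_2$. On the set where $\psi_1>\psi_2$, Eq.~\eqref{eq:Y} gives $Y_1\le Y_2$. On this set, therefore, $(\psi_1-\psi_2)'=\theta_2Y_2-\theta_1Y_1\ge0$ almost everywhere. If $\psi_1-\psi_2$ were positive somewhere, it would be nondecreasing from there on, whereas its limit is zero. Hence $\psi_1\le\psi_2$. By Eq.~\eqref{eq:Y}, $Y_1\ge Y_2$, and so $k_1\ge k_2$.

\bigskip
\noindent\textbf{Proof of (e):}

Every two-state generator is transitive, and $\sigma^*$ is canonical. The bound follows from Lemma~\ref{lem:disc}. The example is in Section~\ref{app:sharp}. \qed

\section{Discussion}

We return to the payoffs of AHNS. There $0=p_{-m}<\dots<p_{m'}=1$, the payoff is $h_j$ on $[p_j,p_{j+1})$ and $h_{m'-1}$ at $1$, and $p^*\in[p_0,p_1)$. The slopes $(h_{j+1}-h_j)/(p_{j+1}-p_j)$ are positive and strictly decreasing. AHNS obtain their cutoffs as limits of the cutoffs of approximating games. Theorem~\ref{thm:two} gives a recursion for them.

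\begin{corollary}\label{cor:cut}
For these payoffs, set $q_0=p_0$. For $1\le j\le m'-2$ we have $S\cap[p_j,p_{j+1})=[p_j,q_j]$, where $q_j$ is the unique solution in $(p_j,p_{j+1})$ of
\begin{equation}\label{eq:cut}
\frac{h_{j+1}-h_j}{p_{j+1}-q}=\frac{h_j-h_{j-1}}{p_j-q_{j-1}}\left(\frac{p_j-p^*}{q-p^*}\right)^{1+\mu}.
\end{equation}
Each of these cutoffs is strictly decreasing in $r$.
\end{corollary}

\begin{proof}
Shift coordinates so that $p^*=0$. We build a solution of Eq.~\eqref{eq:support} from left to right. By uniqueness it equals $v$.

On $[0,p_1]$ take $v(x)=\ell(\theta x)$, where $\ell$ is the line through $(p_0,h_0)$ and $(p_1,h_1)$. Then $\ell_x=\ell$. This gives, for $j=1$, the induction hypothesis
\[
p_j\in S,\qquad k(p_j)=\frac{h_j-h_{j-1}}{p_j-q_{j-1}} .
\]

Since the slopes decrease, the left side of Eq.~\eqref{eq:cut} is $s(q)$ for $q\in[p_j,p_{j+1})$, and it is smaller than the right side at $q=p_j$. The left side increases to infinity and the right side decreases. Hence there is a unique root $q_j$.

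On $[p_j,q_j]$ take $v(x)=h_j-(h_j-v(p_j))(p_j/x)^\mu$. Then $\ell_x(x)=h_j$ and $k(x)=k(p_j)(p_j/x)^{1+\mu}\ge s(x)$, so Eq.~\eqref{eq:support} holds. On $[q_j,p_{j+1}]$ continue with constant slope. There $\ell_x$ is the line through $(q_j,h_j)$ and $(p_{j+1},h_{j+1})$. To the right of $q_j$, this line lies above $u$ and meets it only at $p_{j+1}$. This identifies $S$ on the interval and completes the induction.

Finally, the right side of Eq.~\eqref{eq:cut} is strictly decreasing in $\mu$ and increasing in $q_{j-1}$. The last claim follows by induction on $j$.
\end{proof}

No other cutoffs are optimal from all priors. A higher cutoff makes the belief spend time outside $S$. A lower one splits the belief across an interval on which $v$ is strictly concave.

In Section~4 of their preprint, AHNS ask what happens when the receiver also learns about the state at random times. They conjecture that the optimal strategy keeps its form, with higher cutoffs. They do not specify the outside information. For announcements of the state, the first half of the conjecture is true and the second is false.

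\begin{corollary}
Let $K=2$, and suppose that the state is announced at the jump times of an independent Poisson process with rate $\rho>0$. Between announcements, it is optimal to use the strategy $\sigma^*$ for the discount rate $r+\rho$. The silence set therefore weakly shrinks for every $u$, and the cutoffs of Corollary~\ref{cor:cut} strictly fall.
\end{corollary}

\begin{proof}
We use the reduction of \citet{LSrev}. The announcements cut time into spells. The law of the starting times and of the announced states does not depend on the sender. Conditional on a spell not having ended, beliefs within it satisfy Eq.~\eqref{eq:drift}. The payoff from the spell, discounted to its start, is $\E\int_0^\infty re^{-(r+\rho)t}u(p^t)\rmd t$. This is a constant multiple of the payoff for the discount rate $r+\rho$. Now apply Theorem~\ref{thm:two} and Corollary~\ref{cor:cut}.
\end{proof}

\section{Conclusion}

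With two states, silence and binary splits are optimal for every bounded upper semicontinuous payoff, and Eq.~\eqref{eq:ode} says where to use each. With more states, splitting to the silence set remains approximately optimal. The uniform error is $O(\Delta)$ exactly when the generator is transitive.

Two questions remain open for $K\ge3$. We characterize $v$, but have no explicit construction like Eq.~\eqref{eq:ode}. For generators that are not transitive, we do not determine the exact power of the logarithm in Theorem~\ref{thm:many}(c).

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

Identify a strategy with its law. Let $\Sigma(p)$ be the set of strategies from $p$, and let $\Sigma=\bigcup_p\Sigma(p)$. The second condition in Eq.~\eqref{eq:drift} is equivalent to $p^t-\int_0^tp^sR\rmd s$ being a martingale. This has three standard consequences:
\begin{itemize}
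\item A mixture of strategies is a strategy, so $v$ is concave.
\item Given $\mathcal F_t$, the continuation of a strategy is almost surely in $\Sigma(p^t)$.
\item Replacing this continuation by a measurably chosen element of $\Sigma(p^t)$ yields a strategy.
\end{itemize}

Give the c\`adl\`ag paths the topology of convergence in the measure $e^{-t}{\rm d}t$. We use Theorems~4 and~5 of \citet{MZ}. Consider a sequence of c\`adl\`ag processes $Z$ with a common bound on
\[
\E|Z_{t_l}|+\sum_{j<l}\E\bigl|\E[Z_{t_{j+1}}-Z_{t_j}\mid\mathcal F_{t_j}]\bigr|
\]
over all $t_0<\dots<t_l$. The theorems state that a subsequence converges in law to a c\`adl\`ag process, and that its finite-dimensional distributions converge on a set of times of full Lebesgue measure.

By Eq.~\eqref{eq:drift}, the processes $e^{-t}p^t$ have such a bound. The drift identity passes to the limit at times in the full-measure set, and then at all times by right continuity. Thus $\Sigma$ is a compact metrizable space. The prior is a continuous function on $\Sigma$, because $\E\int_0^\infty e^{-t}p^t\rmd t=p(I-R)^{-1}$.

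By Fatou's lemma, the payoff is upper semicontinuous on paths, and hence on $\Sigma$. Therefore optimal strategies exist and $v$ is upper semicontinuous. A finite concave function on a polytope is lower semicontinuous \citep[Theorem~10.2]{Roc}, so $v$ is continuous.

Finally, let $0<h\le1/\Lambda$ and $q=p+hpR\in X$. Hold the belief at $p$ for an exponential time with mean $h$, and then start an independent optimal process from $q$. The first jump has intensity $1/h$ and mean $hpR$, so this is a strategy from $p$. Its payoff gives
\[
v(p)\ge\frac{rh\,u(p)+v(q)}{1+rh}.
\]
Thus $(v(q)-v(p))/h\le r(v(p)-u(p))$, and we let $h\downarrow0$. \qed

\subsection{A Markovian Optimal Strategy}\label{app:markov}

We follow the selection method of \citet{Kry}. Let $J_0$ be the payoff. Let $J_1,J_2,\dots$ list the continuous functionals $\E\int_0^\infty e^{-\alpha t}f(p^t)\rmd t$, where $\alpha>0$ is rational and $f$ ranges over a countable dense subset of $C(X)$. Set $\Sigma_{-1}(p)=\Sigma(p)$, and let $\Sigma_l(p)$ be the set of maximizers of $J_l$ in $\Sigma_{l-1}(p)$. These sets are nonempty and compact, and so is their intersection $\Sigma_\infty(p)$.

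An upper semicontinuous function has a Borel selection of maximizers over any correspondence with a Borel graph and nonempty compact values \citep[Corollary~1]{BP}. By induction, all the correspondences above have Borel graphs and Borel selections.

We claim that the continuation at time $t$ of any $\sigma\in\Sigma_l(p)$ is almost surely in $\Sigma_l(p^t)$. This holds for $l=-1$. Suppose that it holds for $l-1$, and replace the continuation of $\sigma$ by a Borel selection from $\Sigma_l(p^t)$. This leaves $J_0,\dots,J_{l-1}$ unchanged. It strictly increases $J_l$ unless the claim holds for $l$. The claim follows.

By right continuity and the uniqueness of Laplace transforms, all elements of $\Sigma_\infty(p)$ give $p^s$ the same law $T_s(p,\cdot)$. By the claim, under any of them the law of $p^{t+s}$ given $\mathcal F_t$ is $T_s(p^t,\cdot)$. Each of them is therefore an optimal time-homogeneous Markov process. \qed

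\subsection{Sharpness in Theorem~\ref{thm:two}(e)}\label{app:sharp}

By symmetry, assume that $p^*<1$. Fix $z\in(p^*,1)$. Let $u=-M$ on $[0,z)$, $u(z)=1$, and $u=0$ on $(z,1]$. Let $\ell$ be the line through $(0,-M)$ and $(z,1)$, and choose $M>0$ so large that $\ell(p^*+\theta(z-p^*))<0$. Then
\[
v(p)=\begin{cases}\ell(p^*+\theta(p-p^*)),&p\le z,\\[1ex]
v(z)\left(\dfrac{z-p^*}{p-p^*}\right)^\mu,&p>z.\end{cases}
\]
Indeed, the line in Eq.~\eqref{eq:support}, or in its mirror image, is $\ell$ when $p\le z$. When $p>z$, it passes through $(p,0)$ with positive slope. Hence $S=\{0\}\cup[z,1]$.

The function $w_\Delta(\cdot,\sigma^*)$ is affine on $[0,z]$. For $p\ge z$ it equals $(1-\delta)u(p)+\delta w_\Delta(p',\sigma^*)$, where $p'$ is the belief after one transition. For small $\Delta$ and $p$ close to $z$, we have $p'\in(0,z)$. Thus $w_\Delta(\cdot,\sigma^*)$ drops by $1-\delta$ immediately to the right of $z$. The concave function $v_\Delta$ is continuous at $z$, and $v_\Delta(z)\ge w_\Delta(z,\sigma^*)$. Letting $p\downarrow z$ proves the claim. \qed

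\subsection{The Lower Bound in Theorem~\ref{thm:many}(c)}\label{app:log}

Choose distinct states $i,j,k$ with $R_{ij}R_{jk}>0=R_{ik}$. Let $q_0$ be the belief concentrated on $i$. For a vector $z$, put $x(z)=\sum_{l\ne i}z(l)$ and $y(z)=z(k)$. On $X$,
\begin{equation}\label{eq:xy}
|Ax|\le\Lambda,\qquad|Ay|\le\Lambda x .
\end{equation}
Let $\eta=1/\log(1/\Delta)$, with $\Delta$ small. We construct a payoff that rewards the belief $q_0$. Holding the belief at $q_0$ in continuous time requires jumps to beliefs with $y=0$, and we make these jumps costly. In discrete time, two transitions can occur within a period, and the sender can avoid that cost.

\medskip
\noindent\textbf{Step 1:} For every $u$, $v_\Delta\ge v-\beta\Delta(\sup u-\inf u)$.

Assume that $0\le u\le1$. Sampling an optimal continuous-time strategy at the times $s+n\Delta$ gives a discrete-time strategy from $pe^{sR}$. Averaging over $s\in[0,\Delta]$ with density $re^{-rs}/(1-\delta)$ shows that $v(p)\le\sup_{s\le\Delta}v_\Delta(pe^{sR})$. The homogeneous extension of $v_\Delta$ is nondecreasing, and $e^{sR}\le e^{\Delta Q}$. Since the sender can be silent for one period,
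\[
v(p)\le v_\Delta(pe^{\Delta Q})\le e^{\beta\Delta}v_\Delta(p).
\]

\medskip
\noindent\textbf{Step 2:} The beliefs.

Let $n_*=\lfloor\eta/(4\Lambda\Delta)\rfloor$, $\pi_0=1$, and $\pi_n=\eta/n$ for $1\le n\le n_*$. Then
\[
n_*\Delta\le1,\qquad\sum_{n\le n_*}\pi_n\le3,\qquad4\Lambda\Delta\le\pi_{n_*}\le8\Lambda\Delta .
\]
Define $z_0=q_0$ and $z_n=z_{n-1}P-(\pi_{n-1}-\pi_n)q_0$. The coordinates of $z_n$ sum to $\pi_n$. If $z_{n-1}\ge0$, then $x(z_n)\le x(z_{n-1})+\Lambda\Delta\pi_{n-1}$. By induction, $x(z_n)\le3\Lambda\Delta\le\pi_n$ and $z_n\ge0$. Hence $q_n=z_n/\pi_n$ is a belief. Moreover, $q_{n-1}P$ splits between $q_n$, with probability $\pi_n/\pi_{n-1}$, and $q_0$.

Mass is removed only from state $i$. So $y(z_n)$ is at least the probability that the chain jumps from $i$ to $j$ before time $\Delta$, then jumps to $k$ before time $n\Delta$, and makes no other jump by that time. This gives
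\[
y(z_n)\ge R_{ij}R_{jk}e^{-\Lambda}\int_0^\Delta(n\Delta-s)\rmd s\ge cn\Delta^2 .
\]
Since $x(z_n)\le3\Lambda\Delta$, we get $y(q_n)\ge c\eta\,x(q_n)^2$ and $y(q_n)\ge c\Delta\,x(q_n)$. Thus, with $a=c\eta\le1$ for a small enough $c$,
\begin{equation}\label{eq:parab}
y(q_n)\ge a\,x(q_n)\max\{x(q_n),4\Delta\},\qquad0\le n\le n_* .
\end{equation}

\medskip
\noindent\textbf{Step 3:} The payoff.

Let $N=\lceil\log_2(1/\Delta)\rceil$. For $0\le l\le N$ put
\[
\tau_l=2^l\Delta,\qquad b_l=\frac a{N+1-l},\qquad\kappa_l=\frac{b_l}{4a\tau_l}.
\]
The sequence $(\kappa_l)$ is nonincreasing. Define affine functions
\[
f_{-1}=0,\qquad f_0=\kappa_0y-b_0x,\qquad f_l=\kappa_ly+b_l(\tau_l-x)\quad(1\le l\le N),
\]
and let $f=\min_lf_l$. Then $f$ is concave and $-1\le f\le0$. By Eq.~\eqref{eq:parab} and the inequality $x^2/(4\tau)+\tau\ge x$, we have $f(q_n)=0$ for all $n$.

Call $l$ \emph{active} at $p$ if $f_l(p)=f(p)$. If $0\le l<N$ is active, then $f_l(p)\le f_{l+1}(p)$, which implies
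\[
x(p)\le\frac{b_{l+1}\tau_{l+1}}{b_{l+1}-b_l}=2\tau_l(N+1-l)=\frac1{2\kappa_l}.
\]
Also $\kappa_N\le1/4$. By Eq.~\eqref{eq:xy}, $|Af_l(p)|\le2\Lambda$ for every active $l$. The function $Af$ is the minimum of $Af_l$ over the active indices, so it is lower semicontinuous and $|Af|\le2\Lambda$.

Set $u=f-Af/r$. Then $u$ is upper semicontinuous and $|u|\le C$. It is the indirect payoff of the game with $N+2$ actions in which action $l$ pays $-f_l$ to the receiver and $f_l-Af_l/r$ to the sender. By Lemma~\ref{lem:char}, $v=f$.

Each $q_n$ maximizes $f$, so $u(q_n)\ge0$. At $q_0$ the index $0$ is active, and $Af_0(q_0)=-b_0|R_{ii}|$. Hence $u(q_0)\ge c\eta^2$.

\medskip
\noindent\textbf{Step 4:} The discrete-time payoff.

Let $W=v_\Delta(q_0)$. Starting from $q_0$, the sender is silent in period $0$ and then uses the splits of Step~2. As soon as a split yields $q_0$ or $q_{n_*}$, she switches, within the same period, to a nearly optimal strategy from that belief. By Step~1, $v_\Delta(q_{n_*})\ge-C\Delta$. Therefore
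\[
W\ge(1-\delta)u(q_0)+\sum_{n=1}^{n_*}\delta^n(\pi_{n-1}-\pi_n)W-C\Delta\pi_{n_*}.
\]
Summation by parts gives
\[
D:=1-\sum_{n=1}^{n_*}\delta^n(\pi_{n-1}-\pi_n)=(1-\delta)\sum_{n<n_*}\delta^n\pi_n+\delta^{n_*}\pi_{n_*}\in(0,C\Delta].
\]
Thus $DW\ge c\Delta\eta^2-C\Delta^2$, and so $W\ge c\eta^2$ for small $\Delta$. On the other hand, $v(q_0)=f(q_0)=0$. Rescaling $u$ to take values in $[0,1]$ yields $\mathcal E(\Delta)\ge c\eta^2$. \qed

\end{document}
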